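\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fr}{\prec_{\mathrm{fr}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the stability of $C^*$-algebras associated to actions of exact groups on finite-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The reduced crossed product of an action of a countable exact group on a finite-dimensional, second countable, locally compact space is shown to be stable if and only if the action has no invariant probability measure and no non-empty compact invariant set. Freeness, minimality and amenability are not assumed. The linear actions with stable crossed product are determined in every dimension. For minimal and topologically free actions of exact groups on such spaces, the same method shows that the reduced crossed product is either stably finite or purely infinite.
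\end{abstract}

\section{Introduction}

A stable $C^*$-algebra has neither a non-zero unital quotient nor a tracial state. Whether these are the only obstructions to stability is a regularity question going back to \cite{hr}. The answer is positive for graph algebras (\cite{hjelmborg,tomforde}) and negative in general, even for simple $AH$-algebras (\cite{rordam-st}). For the transformation group $C^*$-algebra of an action of a discrete group $\Gamma$ on a locally compact space $X$, both obstructions can be seen in the dynamics: a non-empty compact invariant set gives a unital quotient, and an invariant probability measure gives a tracial state.

The known sufficient conditions ask for considerably more. Green (\cite{green}) treated free actions that are wandering on compact sets, and for flows and other non-discrete groups stability has been derived from finite Rokhlin dimension (\cite{hsww,cfw}). Bassi proved that an action which is both \textit{squeezing} and \textit{paradoxical} has a stable crossed product (\cite{bassi} Theorem 3.7). He deduced that $C_0(\rr^2\setminus\{0\})\rtimes\Gamma$ is stable for every discrete subgroup $\Gamma$ of $\SL(2,\rr)$ containing two hyperbolic elements with different axes (\cite{bassi} Corollary 4.4).

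The main result of this paper, Theorem \ref{main}, replaces these conditions by a characterization: \textit{if $\Gamma$ is exact and $X$ is finite-dimensional, then $C_0(X)\rtimes_r\Gamma$ is stable if and only if there is no non-empty compact invariant set and no invariant probability measure}. It applies, for instance, to every action of a countable linear, hyperbolic or amenable group on a manifold. In this setting the squeezing condition alone gives stability. For linear actions we also treat the full crossed product, which turns out to be stable exactly when all orbits are unbounded (Theorem \ref{linear}). For a discrete subgroup of $\SL(2,\rr)$ acting on the punctured plane, this means that the group contains a hyperbolic element.

Stability is at heart a comparison problem, and the closest earlier results concern dynamical comparison in the sense of \cite{kerr}. Extending \cite{dz}, Glasner and Liu (\cite{gl}) proved that it holds for all actions of countably infinite amenable groups on compact zero-dimensional spaces. Applied to the one-point compactification, their theorem gives ours when $\Gamma$ is amenable and $X$ is zero-dimensional. Elek and Tim\'ar (\cite{et}) and Liu, Ma and Wu (\cite{lmw}) obtained comparison for minimal amenable ample groupoids. Amenability cannot be removed from these results, since Boldrini and Prasad (\cite{bp}) constructed minimal topologically free Cantor actions of the free group $\mathbb F_\infty$ without dynamical comparison. We show that comparison nevertheless holds \textit{inside the reduced crossed product} for every action of an exact group, with a loss that depends only on the dimension (Theorem \ref{comparison} and Remark \ref{measures}). This also yields the dichotomy between stable finiteness and pure infiniteness (Theorem \ref{dichotomy}).

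As in \cite{dz,gl}, we regard comparison as a matching problem in a bipartite graph. The absence of invariant measures provides a fractional matching (Section 2). We do not try to round it to a true matching. Instead we remove the short cycles from its support and turn what is left into an operator, which is bounded below on forests by a uniform constant. Exactness carries this bound over to the regular representation (Section 3). An induction on the dimension then deals with the discontinuities of the construction (Section 4). The last sections contain the applications.

\subsection{Notation}
Throughout, $\Gamma$ is a countable discrete group with identity $1$, acting on a non-empty second countable locally compact Hausdorff space $X$. We write $\dim$ for covering dimension, with $\dim\emptyset=-1$, and call $X$ \textit{locally finite-dimensional} if all its compact subsets have finite dimension. Radon measures are finite on compact sets.

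For a function $f$ on a $\Gamma$-set we put $(g\cdot f)(x)=f(g^{-1}x)$. The full and reduced crossed products are $C_0(X)\rtimes\Gamma$ and $C_0(X)\rtimes_r\Gamma$, with canonical unitary multipliers $u_g$. For $x\in X$, the representation $\pi_x$ on $\ell^2(\Gamma)$ is given by
\[
\pi_x(f)\delta_h=f(hx)\delta_h,\qquad \pi_x(u_g)\delta_h=\delta_{gh}.
\]
The direct sum of the $\pi_x$ is faithful on $C_0(X)\rtimes_r\Gamma$, and $E$ denotes the faithful conditional expectation of this algebra onto $C_0(X)$. For positive elements of a $C^*$-algebra, $a\precsim b$ means that $a$ is a limit of elements of the form $z^*bz$.

\section{Subequivalence of open sets}

In this section $A$ is either the full or the reduced crossed product, and $\Gamma$ and $X$ are arbitrary. For an open set $U\subset X$, let $[U]$ be the class in the Cuntz semigroup of $A$ of any $f\in C_0(X)_+$ with $\{f>0\}=U$. This class is increasing in $U$, and
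\[
[gU]=[U],\qquad [U\cup U']\leq [U]+[U'],
\]
with equality in the second formula when $U$ and $U'$ are disjoint.

\begin{defn}
Let $K\subset X$ be compact and $V\subset X$ open. We write $K\precsim V$ in $A$ if $[U]\leq[V]$ for some open set $U\supset K$.
\end{defn}

We rely on the following form of the criterion of Hjelmborg and R{\o}rdam.

\begin{thm}[\cite{hr} Theorem 2.1 and Proposition 2.2]
\label{hr}
A $\sigma$-unital $C^*$-algebra $B$ is stable if for every $a\in B_+$ and $\varepsilon>0$ there is $z\in B$ with $\|a-z^*z\|<\varepsilon$ and $(z^*z)(zz^*)=0$.
\end{thm}

\begin{lem}
\label{criterion}
If $K\precsim X\setminus K$ in $A$ for every compact set $K\subset X$, then $A$ is stable.
\end{lem}
\begin{proof}
The algebra $A$ is separable. Given $a\in A_+$ and $\varepsilon>0$, choose $f\in C_c(X)_+$ with $\|faf-a\|<\varepsilon/2$. Let $K=\supp f$ and take $b\in C_0(X)_+$ with $\{b>0\}=X\setminus K$. Then $faf\precsim f\precsim b$. By \cite{rordam-uhf} Proposition 2.4 there is $z\in A$ with $z^*z=(faf-\varepsilon/2)_+$ and $zz^*\in\overline{bAb}$. Since $fb=0$, these two elements are orthogonal, and Theorem \ref{hr} applies.
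\end{proof}

Next we introduce a convex relaxation of subequivalence. A \textit{weight} on a $\Gamma$-set $Y$ is a function $p:\Gamma\times Y\to[0,\infty)$ which vanishes outside $F\times Y$ for some finite $F\subset\Gamma$. We think of $p(g,y)$ as a mass sent from $y$ to $gy$. The total masses leaving and reaching $y$ are
\[
s_*p(y)=\sum_{g}p(g,y),\qquad r_*p(y)=\sum_g p(g,g^{-1}y).
\]

\begin{defn}
\label{fractional}
A compact set $K\subset X$ is \textit{fractionally subequivalent} to an open set $V\subset X$, written $K\fr V$, if there is $p\in C_c(\Gamma\times X)_+$ such that
\[
s_*p\geq1\ \text{ on }K,\qquad \|r_*p\|_\infty<1,\qquad \supp(r_*p)\subset V.
\]
\end{defn}

This relation is detected by invariant measures, through a Hahn--Banach argument in the spirit of Tarski's theorem.

\begin{pro}
\label{hb}
Let $K$ be compact and let $V$ be open with $\Gamma V=X$. If $\mu(K)<\mu(V)$ for every non-zero invariant Radon measure $\mu$ on $X$, then $K\fr V$.
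\end{pro}
\begin{proof}
Let $P$ be the convex cone of all $p\in C_c(\Gamma\times X)_+$ with $\supp(r_*p)\subset V$. The sets $g^{-1}V$ cover $X$, so a partition of unity shows that every $f\in C_c(X)_+$ equals $s_*p$ for some $p\in P$. Hence
\[
S=\{r_*p\;:\;p\in P,\ s_*p\geq1\text{ on }K\}
\]
is a non-empty convex subset of $C_0(V,\rr)$. Suppose that it misses the open unit ball. By the Hahn--Banach theorem there is a signed measure $\nu$ on $V$, of norm at most $1$, with $\nu(\varphi)\geq1$ for all $\varphi\in S$. The elements of $S$ are non-negative, so we may replace $\nu$ by its total variation and assume $\nu\geq0$. For $f\in C_c(X)_+$ put
\[
\Lambda(f)=\inf\{\nu(r_*p)\;:\;p\in P,\ s_*p=f\}<\infty .
\]
Clearly $\Lambda$ is positively homogeneous and subadditive. If $p\in P$ and $s_*p=f_1+f_2$, define $p_i(g,x)=p(g,x)f_i(x)/(f_1(x)+f_2(x))$, with value $0$ where the denominator vanishes. These functions are continuous, because $p_i(g,\cdot)\leq f_i$. They lie in $P$ and satisfy $p_1+p_2=p$ and $s_*p_i=f_i$. Thus $\Lambda$ is additive. For $k\in\Gamma$, the weight $p'(g,x)=p(gk,k^{-1}x)$ has $s_*p'=k\cdot s_*p$ and $r_*p'=r_*p$, so $\Lambda$ is invariant.

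Therefore $\Lambda$ is integration against an invariant Radon measure $\mu$. For $f\in C_c(V)_+$, the weight equal to $f$ on $\{1\}\times X$ and to $0$ elsewhere gives $\Lambda(f)\leq\nu(f)$. Hence $\mu(V)\leq1$. On the other hand $\Lambda(f)\geq1$ whenever $f\geq1$ on $K$, so $\mu(K)\geq1$. This contradicts the hypothesis. Hence $S$ contains an element of norm less than $1$.
\end{proof}

\section{Cycles and forests}

A weight $p$ on a $\Gamma$-set $Y$ determines a bipartite multigraph $\cG(p)$. Its vertices form two copies of $Y$, called left and right. Its edges are the pairs $(g,y)$ with $p(g,y)>0$, and the edge $(g,y)$ joins the left vertex $y$ to the right vertex $gy$. Two parallel edges count as a cycle of length $2$. A walk is \textit{reduced} if consecutive edges are distinct. Every reduced closed walk of positive length contains a cycle as a subwalk.

A cycle can be removed from a fractional matching by alternately subtracting and adding a constant along it. This device is classical (see for example \cite{as}, and \cite{bks} for the measurable setting). Here we must apply it in a locally constant way to an action that need not be free. Near a fixed point a cycle may open up into a spiral, and this is the source of the error $\varepsilon$ below.

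\begin{pro}
\label{girth}
Let $\Gamma$ act on a zero-dimensional locally compact Hausdorff space $Y$, not necessarily second countable, and let $p$ be a locally constant, compactly supported weight on $Y$. For every $n\in\nn$ and $\varepsilon>0$ there is a locally constant weight $q$ such that
\[
\supp q\subset\supp p,\qquad r_*q=r_*p,\qquad \|s_*q-s_*p\|_\infty<\varepsilon,
\]
and $\cG(q)$ has no cycle of length at most $2n$.
\end{pro}
\begin{proof}
The graph $\cG(q)$ will be a subgraph of $\cG(p)$, and $\varepsilon$ is arbitrary. By induction on $\ell=1,\dots,n$, it is therefore enough to remove the cycles of length $2\ell$ under the assumption that $\cG(p)$ has no shorter ones.

Choose a finite set $F$ with $\supp p\subset F\times Y$. Let $\omega=(g_1,\dots,g_{2\ell})\in F^{2\ell}$ satisfy $g_t\neq g_{t+1}$ for $1\leq t<2\ell$. Put
\[
h_0=1,\qquad h_i=g_{2i}^{-1}g_{2i-1}h_{i-1}\quad(1\leq i\leq\ell),\qquad\gamma=h_\ell,
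\]
and define open embeddings $e_1,\dots,e_{2\ell}:Y\to\Gamma\times Y$ by
\[
e_{2i-1}(y)=(g_{2i-1},h_{i-1}y),\qquad e_{2i}(y)=(g_{2i},h_iy).
\]
When $p$ is positive at all of them, the edges $e_1(y),\dots,e_{2\ell}(y)$ form a reduced walk from the left vertex $y$ to the left vertex $\gamma y$. Every cycle of length $2\ell$ arises in this way from some $\omega$ and some point of the compact set
\[
Z_\omega=\{y\in Y\;:\;\gamma y=y\text{ and }p(e_t(y))>0\text{ for all }t\}.
\]
For $y\in Z_\omega$ the walk is itself a cycle, as there are no shorter cycles. In particular its edges are distinct, and so $y$ has a compact open neighbourhood $U$ for which $e_1(U),\dots,e_{2\ell}(U)$ are pairwise disjoint. Cover each $Z_\omega$ by finitely many such sets.

We have now fixed finitely many pairs $(\omega,U)$, and we treat them one after the other. An edge that has been removed will never reappear. It thus suffices to prove the following for one such pair, for an arbitrary locally constant, compactly supported weight $p$, and for arbitrary $\delta>0$: there is a locally constant weight $q$ with $\supp q\subset\supp p$, $r_*q=r_*p$ and $\|s_*q-s_*p\|_\infty\leq\delta$, such that for every $y\in U$ fixed by $\gamma$ some $q(e_t(y))$ vanishes.

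Put $m(y)=\min_{t\text{ odd}}p(e_t(y))$ if $y\in U$ and $p(e_t(y))>0$ for all $t$, and $m(y)=0$ otherwise. Choose an integer $N\geq1$ with $\|m\|_\infty\leq N\delta$ and define
\[
m_j(y)=\min_{|i|\leq j}m(\gamma^iy),\qquad\varphi=\frac1N\sum_{j=0}^{N-1}m_j .
\]
The function $\varphi$ is locally constant, satisfies $0\leq\varphi\leq m$, and agrees with $m$ at the fixed points of $\gamma$. Since $m_{j+1}(y)\leq m_j(\gamma^{\pm1}y)$, we have
\[
\varphi(y)-\varphi(\gamma^{\pm1}y)\leq\frac1N\sum_{j=0}^{N-1}\big(m_j(y)-m_{j+1}(y)\big)\leq\delta
\]
for all $y$. Hence $\|\gamma\cdot\varphi-\varphi\|_\infty\leq\delta$.

Let $\varphi_t$ be the weight with $\varphi_t\circ e_t=\varphi$ which vanishes off $e_t(Y)$, and set
\[
q=p+\sum_{t=1}^{2\ell}(-1)^t\varphi_t .
\]
The $\varphi_t$ are supported in the disjoint sets $e_t(U)$. So $q(e_t(y))=p(e_t(y))+(-1)^t\varphi(y)$ for $y\in U$, and $q=p$ elsewhere. By the definition of $m$, it follows that $q\geq0$ and $\supp q\subset\supp p$, and that some $q(e_t(y))$ vanishes whenever $y\in U$ is fixed by $\gamma$. Finally,
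\[
r_*\varphi_{2i-1}=r_*\varphi_{2i},\qquad s_*\varphi_{2i-1}=h_{i-1}\cdot\varphi,\qquad s_*\varphi_{2i}=h_i\cdot\varphi,
\]
whence $r_*q=r_*p$ and $s_*q-s_*p=\gamma\cdot\varphi-\varphi$.
\end{proof}

The adjacency operator of a biregular tree with two different valences is bounded below on the side of larger valence (\cite{gm}). The next lemma is a weighted version of this fact, with a constant that does not depend on the valences. The choice of the coefficients $w(1-w)$ is suggested by Schrijver's inequality for permanents (\cite{schrijver}) and the related Bethe approximation.

\begin{lem}
\label{forest}
Let $0<\theta<1$. Consider a finite bipartite forest with vertex classes $I$ and $J$ and with positive numbers $w_{ij}$ on its edges, and put $w_{ij}=0$ if $i$ and $j$ are not adjacent. Suppose that $\sum_jw_{ij}\geq1$ for all $i\in I$ and $\sum_iw_{ij}\leq\theta$ for all $j\in J$. Then the operator $T:\ell^2(I)\to\ell^2(J)$ defined by
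\[
(T\xi)_j=\sum_{i\in I}\sqrt{w_{ij}(1-w_{ij})}\,\xi_i
\]
satisfies $\|T\xi\|^2\geq\frac14(1-\theta)^3\|\xi\|^2$ for every $\xi$.
\end{lem}
\begin{proof}
Put $\beta=(1-\theta)/2$ and $\rho=\theta+\beta=1-\beta$. Discard the isolated vertices of $J$ and root every component at a vertex of $I$. For $i\in I$, let $a_i\in[0,\theta]$ be the number on the edge from $i$ to its parent, with $a_i=0$ if $i$ is a root.

Fix $j\in J$. Let $i_0$ be its parent, let $I_j$ be its set of children, and write $w=w_{i_0j}$. Then
\[
\sqrt{w(1-w)}\,\xi_{i_0}=(T\xi)_j-\sum_{i\in I_j}\sqrt{a_i}\,\sqrt{1-a_i}\,\xi_i ,
\]
and the Cauchy--Schwarz inequality gives
\[
w(1-w)|\xi_{i_0}|^2\leq\Big(\beta+\sum_{i\in I_j}a_i\Big)\Big(\frac{|(T\xi)_j|^2}{\beta}+\sum_{i\in I_j}(1-a_i)|\xi_i|^2\Big).
\]
The first factor on the right is at most $\rho-w\leq\rho(1-w)$. Therefore
\[
w|\xi_{i_0}|^2\leq\frac\rho\beta|(T\xi)_j|^2+\rho\sum_{i\in I_j}(1-a_i)|\xi_i|^2 .
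\]
Now sum over $j$. The numbers on the edges from a vertex $i\in I$ to its children add up to at least $1-a_i$, and $i$ belongs to at most one $I_j$. We obtain
\[
\sum_{i\in I}(1-a_i)|\xi_i|^2\leq\frac\rho\beta\|T\xi\|^2+\rho\sum_{i\in I}(1-a_i)|\xi_i|^2 .
\]
As $1-\rho=\beta$, $\rho<1$ and $1-a_i\geq1-\theta$, this yields $\|T\xi\|^2\geq\beta^2(1-\theta)\|\xi\|^2$.
\end{proof}

Exactness enters through its characterization as property A (\cite{ozawa}, \cite{bo} Theorem 5.1.6). If $\Gamma$ is exact, then for every finite $S\subset\Gamma$ and $\varepsilon>0$ there are a finite set $D\subset\Gamma$ and unit vectors $\zeta_h\in\ell^2(\Gamma)$, $h\in\Gamma$, such that
\begin{equation}
\label{propA}
\supp\zeta_h\subset Dh,\qquad\|\zeta_h-\zeta_{h'}\|<\varepsilon\ \text{ whenever }h'h^{-1}\in S .
\end{equation}
We use these vectors to localize a lower bound, as is customary in coarse geometry (cf.\ \cite{ctwy,sw}). It is essential that the integer $n$ below does not depend on the weight.

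\begin{pro}
\label{lower}
Let $\Gamma$ be exact, let $F\subset\Gamma$ be finite and non-empty, and let $0<\theta<1$. There is $n=n(F,\theta)$ with the following property. Let $q$ be a weight on a $\Gamma$-set $Y$ which vanishes outside $F\times Y$, such that $r_*q\leq\theta$ and $\cG(q)$ has no cycle of length at most $2n$. Put $\tau=\sqrt{q(1-q)}$, and for $y\in Y$ define an operator on $\ell^2(\Gamma)$ by
\[
T_y\delta_h=\sum_{g\in F}\tau(g,hy)\,\delta_{gh}.
\]
Then $\|T_y\xi\|^2\geq\frac18(1-\theta)^3\|\xi\|^2$ for every $\xi$ supported in $\Omega_y=\{h\in\Gamma:s_*q(hy)\geq1\}$.
\end{pro}
\begin{proof}
Let $c=\frac14(1-\theta)^3$. Choose $D$ and $(\zeta_h)$ as in \eqref{propA} for $S=F^{-1}F$ and $\varepsilon=c/(2|F|^2)$, and put $n=|D|$.

Let $\Gamma$ act on itself by left translation and consider the weight $q_y(g,h)=q(g,hy)$. It satisfies $s_*q_y(h)=s_*q(hy)$ and $r_*q_y(h)=r_*q(hy)$. The map $h\mapsto hy$ induces a graph homomorphism $\cG(q_y)\to\cG(q)$ which is injective on the edges at each vertex. It sends cycles to reduced closed walks, so $\cG(q_y)$ has no cycle of length at most $2n$. Hence, if $I\subset\Omega_y$ is a set of at most $n$ left vertices, the edges meeting $I$ form a finite forest. By Lemma \ref{forest},
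\begin{equation}
\label{small}
\|T_y\eta\|^2\geq c\|\eta\|^2\qquad\text{if }\supp\eta\subset\Omega_y\text{ and }|\supp\eta|\leq n .
\end{equation}

Now let $\xi$ be finitely supported in $\Omega_y$, and put $\xi_k(h)=\zeta_h(k)\xi(h)$ for $k\in\Gamma$. Then $\sum_k\|\xi_k\|^2=\|\xi\|^2$, and $\xi_k$ is supported in $\Omega_y\cap D^{-1}k$, so that \eqref{small} applies to it. The numbers $M_{h,h'}=\langle T_y\delta_h,T_y\delta_{h'}\rangle$ are non-negative and vanish unless $h'h^{-1}\in S$. Since $\|T_y\|\leq|F|$, we get
\[
\begin{split}
\Big|\sum_k\|T_y\xi_k\|^2-\|T_y\xi\|^2\Big|
&=\Big|\sum_{h,h'}M_{h,h'}\,\xi(h)\overline{\xi(h')}\,\big(\langle\zeta_h,\zeta_{h'}\rangle-1\big)\Big|\\
&\leq\varepsilon\,\big\|T_y|\xi|\big\|^2\leq\frac c2\|\xi\|^2 .
\end{split}
\]
Hence $\|T_y\xi\|^2\geq\frac c2\|\xi\|^2$. The general case follows by density.
\end{proof}

\section{Comparison and stability}

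In this section $A=C_0(X)\rtimes_r\Gamma$. To apply Proposition \ref{girth} we shall replace $X$ by a zero-dimensional space, at the cost of discontinuities along a set of smaller dimension. We need two facts about a separable metrizable space $Z$ (\cite{engelking} Theorems 1.5.3 and 1.5.13).
\begin{itemize}
\item A countable union of closed subsets of $Z$ of dimension at most $d$ has dimension at most $d$.
\item If $M\subset Z$ and $\dim M\leq d$, where $d\geq0$, then the open sets $U\subset Z$ with $\dim(\partial U\cap M)\leq d-1$ form a basis of $Z$.
\end{itemize}

\begin{lem}
\label{step}
Let $\Gamma$ be exact. Let $K\subset X$ be compact with $\dim K\leq d$, where $d\geq0$, and suppose that $K\fr V$. Then there is a compact set $K'\subset K$ with $\dim K'\leq d-1$ such that $L\precsim V$ in $A$ for every compact set $L\subset K\setminus K'$.
\end{lem}
\begin{proof}
We may assume $K\neq\emptyset$. Take $p$ as in Definition \ref{fractional}, supported in $F\times X$ with $F$ finite. After multiplying $p$ by a constant slightly larger than $1$, we can find $\delta>0$ and $\theta<1$ such that $r_*p\leq\theta$ and the open set
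\[
O=\{x\in X:s_*p(x)>1+2\delta\}
\]
contains $K$.

The invariant set $M=\Gamma K$ has dimension at most $d$. Let $\cB$ be the family of relatively compact sets $B\subset X$ with $\dim(\partial B\cap M)\leq d-1$. By the two facts above, $\cB$ is a $\Gamma$-invariant ring of sets which contains a basis of open sets. Call a function on $X$ \textit{simple} if it is a linear combination of indicator functions of members of $\cB$.

For each $g\in F$, cover the support of $p(g,\cdot)$ by finitely many open members of $\cB$ on which this function oscillates by less than $\delta/|F|$. Make these sets disjoint and replace the function by its infimum on each piece. This produces a weight $p_0$ on $X$ such that every $p_0(g,\cdot)$ is simple and
\[
0\leq p_0\leq p,\qquad s_*p_0\geq s_*p-\delta .
\]

Let $Y$ be the Stone space of the Boolean ring $\cB$. It is a zero-dimensional locally compact Hausdorff $\Gamma$-space, and evaluation at points gives an equivariant map $\iota:X\to Y$ with dense range. Composition with $\iota$ identifies the locally constant, compactly supported functions on $Y$ with the simple functions on $X$, and this identification respects the order and the action. So we may regard $p_0$ as a weight on $Y$, with $r_*p_0\leq\theta$. Apply Proposition \ref{girth} with $\varepsilon=\delta$ and with the integer $n=n(F,\theta)$ of Proposition \ref{lower}. We obtain a weight $q$ on $Y$ to which Proposition \ref{lower} applies, such that $s_*q(\iota x)\geq1$ for all $x\in O$. For $g\in F$ the function
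\[
\tau_g(x)=\sqrt{q(g,\iota x)\big(1-q(g,\iota x)\big)}
\]
is simple, and it vanishes wherever $p(g,\cdot)$ does.

Let $\Delta$ be the union of the boundaries of finitely many members of $\cB$ in terms of which all the $\tau_g$ can be written. Then $\Delta$ is closed, the $\tau_g$ are locally constant on $X\setminus\Delta$, and $K'=K\cap\Delta$ has dimension at most $d-1$.

Given a compact set $L\subset K\setminus K'$, choose $f\in C_c(O\setminus\Delta)_+$ strictly positive on $L$. Each $\tau_gf$ belongs to $C_c(X)$, so
\[
v=\sum_{g\in F}u_g\,(\tau_gf)
\]
is an element of $A$. For $x\in X$ we have $\pi_x(v)=T_{\iota x}\,\pi_x(f)$, and the vectors in the range of $\pi_x(f)$ are supported in $\Omega_{\iota x}$. Since this holds for every $x$, Proposition \ref{lower} gives
\[
v^*v\geq\tfrac18(1-\theta)^3f^2\qquad\text{in }A .
\]
Take $b\in C_c(V)_+$ equal to $1$ on $\supp(r_*p)$. If $\tau_g(x)\neq0$, then $p(g,x)>0$ and so $b(gx)=1$. Thus $bv=v$, and $f^2\precsim v^*v=v^*bv\precsim b$. This shows that $[\{f>0\}]\leq[V]$.
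\end{proof}

\begin{thm}
\label{comparison}
Let $\Gamma$ be exact and let $K\subset X$ be compact with $\dim K\leq d$, where $0\leq d<\infty$. If $V_0,\dots,V_d$ are pairwise disjoint open sets and $K\fr V_i$ for every $i$, then $K\precsim V_0\cup\dots\cup V_d$ in $C_0(X)\rtimes_r\Gamma$.
\end{thm}
\begin{proof}
We use induction on $d$. Let $K'$ be given by Lemma \ref{step} for $V=V_d$. There is an open set $U\supset K'$ with $[U]\leq[V_0\cup\dots\cup V_{d-1}]$. Indeed, if $d=0$ we take $U=K'=\emptyset$, and otherwise we apply the inductive hypothesis to $K'$. The compact set $K\setminus U$ is contained in $K\setminus K'$, so it has an open neighbourhood $U'$ with $[U']\leq[V_d]$. Then $K\subset U\cup U'$ and
\[
[U\cup U']\leq[U]+[U']\leq[V_0\cup\dots\cup V_d].\qedhere
\]
\end{proof}

\begin{rem}
\label{measures}
By Proposition \ref{hb}, the condition $K\fr V_i$ holds if $\Gamma V_i=X$ and $\mu(K)<\mu(V_i)$ for all non-zero invariant Radon measures. For $d=0$ nothing is lost. If an exact group acts minimally on the Cantor set, and $U$, $V$ are non-empty clopen sets with $\mu(U)<\mu(V)$ for all invariant probability measures, then $1_U\precsim1_V$ in the reduced crossed product. This applies in particular to the actions without dynamical comparison of \cite{bp}.
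\end{rem}

We can now prove the main result.

\begin{thm}
\label{main}
Let a countable exact group $\Gamma$ act on a second countable, locally compact, locally finite-dimensional Hausdorff space $X$. The following are equivalent:
\begin{itemize}
\item[(i)] $C_0(X)\rtimes_r\Gamma$ is stable;
\item[(ii)] $C_0(X)\rtimes_r\Gamma$ has no non-zero unital quotient and no tracial state;
\item[(iii)] $X$ has no non-empty compact invariant subset and no invariant Borel probability measure.
\end{itemize}
\end{thm}
\begin{proof}
The implication $(i)\Rightarrow(ii)$ holds for all $C^*$-algebras. A non-empty compact invariant set $Z$ gives the unital quotient $C(Z)\rtimes_r\Gamma$, and an invariant probability measure $\mu$ gives the tracial state $\mu\circ E$. Hence $(ii)\Rightarrow(iii)$.

Assume $(iii)$, let $K\subset X$ be a non-empty compact set, and put $d=\dim K$. We claim that $K\fr X\setminus L$ for every compact set $L$. The complement of $\Gamma(X\setminus L)$ is a closed invariant subset of $L$, so it is empty. Every non-zero invariant Radon measure $\mu$ has infinite total mass, so $\mu(K)<\infty=\mu(X\setminus L)$. The claim follows from Proposition \ref{hb}.

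The support of $r_*p$ in Definition \ref{fractional} is compact. So for every compact $L$ there is a relatively compact open set $V\subset X\setminus L$ with $K\fr V$. Apply this successively to
\[
L=K\cup\overline{V_0}\cup\dots\cup\overline{V_{i-1}},\qquad i=0,\dots,d,
\]
calling the resulting set $V_i$. The sets $V_0,\dots,V_d$ are pairwise disjoint and contained in $X\setminus K$. By Theorem \ref{comparison} we have $K\precsim X\setminus K$, and Lemma \ref{criterion} gives $(i)$.
\end{proof}

An action is \textit{squeezing} (\cite{bassi} Definition 2.4) if for every finite $F\subset\Gamma$ and compact $C\subset X$ there is $\gamma\in\Gamma$ with $\gamma g\gamma hC\cap\gamma gC\cap C=\emptyset$ for all $g,h\in F$. In our setting the other hypotheses of \cite{bassi} Theorem 3.7 can be dropped, and only the case $F=\{1\}$ is needed.

\begin{cor}
Let $\Gamma$ be exact and $X$ locally finite-dimensional. Suppose that for every compact $C\subset X$ there is $\gamma\in\Gamma$ with $C\cap\gamma C\cap\gamma^2C=\emptyset$. Then $C_0(X)\rtimes_r\Gamma$ is stable.
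\end{cor}
\begin{proof}
The condition rules out non-empty compact invariant sets. If $\mu$ were an invariant probability measure, it would fail for any compact $C$ with $\mu(C)>2/3$.
\end{proof}

\section{The case of linear groups}

Countable linear groups are exact (\cite{ghw}), so Theorem \ref{main} applies to all their actions on manifolds. When the action itself is linear, the criterion takes a simpler form. There is also a direct argument, independent of Sections 3 and 4, which covers the full crossed product.

\begin{thm}
\label{linear}
Let a countable group $\Gamma$ act linearly on $\rr^n$, and let $X\subset\rr^n$ be a non-empty, locally closed, invariant subset. The following are equivalent:
\begin{itemize}
\item[(i)] $C_0(X)\rtimes\Gamma$ is stable;
\item[(ii)] $C_0(X)\rtimes_r\Gamma$ is stable;
\item[(iii)] the orbit of every point of $X$ is unbounded in $\rr^n$.
\end{itemize}
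\end{thm}
\begin{proof}
$(i)\Rightarrow(ii)$: Stability passes to quotients.

$(ii)\Rightarrow(iii)$: The vectors with bounded orbit form an invariant subspace $W$. The image of $\Gamma$ in $\GL(W)$ is a bounded group, so its closure $H$ is a compact group. Suppose that $x\in X\cap W$. Then $Hx=\overline{\Gamma x}\subset\overline X$. If the closed invariant set $\overline X\setminus X$ contained a point $z\in Hx$, it would contain $\overline{\Gamma z}=Hx$, hence $x$. So $Hx$ is a compact invariant subset of $X$, and $C_0(X)\rtimes_r\Gamma$ has a non-zero unital quotient. This contradicts $(ii)$.

$(iii)\Rightarrow(i)$: Fix a compact set $L\subset X$. Call a compact set $K\subset X$ \textit{movable} if it is covered by finitely many compact sets $K_i\subset X$ for which there are $g_i\in\Gamma$ such that the sets $g_iK_i$ are pairwise disjoint and miss $L$. These conditions persist when each $K_i$ is replaced by a small enough compact neighbourhood in $X$. We may therefore assume that the interiors $U_i$ of the $K_i$ in $X$ cover $K$. In the full crossed product we then have
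\[
\Big[\bigcup_iU_i\Big]\leq\sum_i[U_i]=\sum_i[g_iU_i]\leq[X\setminus L].
\]
By Lemma \ref{criterion} it is enough to prove that every compact set is movable.

We show by induction on $\dim W$ that every compact set $K\subset X\cap W$ is movable, for each invariant subspace $W$. If $\Gamma$ is bounded on $W$, then $K$ is empty by $(iii)$. Otherwise there are $\gamma_k\in\Gamma$ such that $\lambda_k=\|\gamma_k|_W\|\to\infty$ and $\lambda_k^{-1}\gamma_k|_W$ converges to a non-zero endomorphism $Q$ of $W$. The subspace
\[
W'=\{w\in W:Qgw=0\text{ for all }g\in\Gamma\}
\]
is invariant and proper. By induction $K\cap W'$ is movable, say by means of sets $K_i$ whose interiors $U_i$ cover it and elements $g_i$.

The compact set $K\setminus\bigcup_iU_i$ misses $W'$. It is therefore covered by compact sets $N_1,\dots,N_m\subset K$ for which there are $h_j\in\Gamma$ such that $Qh_j$ has no zero on $N_j$. As $k\to\infty$, $\|\gamma_kh_jw\|\to\infty$ uniformly for $w\in N_j$. We can thus choose $k_1,\dots,k_m$ one after the other so that $\gamma_{k_j}h_jN_j$ misses $L$, the sets $g_iK_i$, and the translates chosen before it. Hence $K$ is movable.
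\end{proof}

For $X=\rr^n\setminus\{0\}$, condition $(iii)$ holds for every countable unbounded irreducible subgroup of $\GL(n,\rr)$, since the vectors with bounded orbit form an invariant subspace. On the punctured plane we get the following completion of \cite{bassi} Corollary 4.4.

\begin{cor}
Let $\Gamma$ be a discrete subgroup of $\SL(2,\rr)$. Then $C_0(\rr^2\setminus\{0\})\rtimes\Gamma$ is stable if and only if $\Gamma$ contains a hyperbolic element.
\end{cor}
\begin{proof}
Every non-zero vector has an unbounded orbit under the group generated by a hyperbolic matrix. If $\Gamma$ has no hyperbolic element, its image in $\PSL(2,\rr)$ is finite or is generated by a parabolic element (\cite{katok} Section 2.4). Then $\Gamma$ is finite or has a subgroup of finite index generated by a unipotent matrix. In both cases some non-zero vector has a finite orbit.
\end{proof}

\section{Cocompact lattices and minimal actions}

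The punctured plane is a homogeneous space of $\SL(2,\rr)$. For cocompact lattices, Theorem \ref{main} decides stability on every homogeneous space, and the answer does not depend on the lattice.

\begin{cor}
Let $G$ be a connected Lie group, $\Gamma\subset G$ a cocompact lattice and $H\subset G$ a closed subgroup. Then $C_0(G/H)\rtimes_r\Gamma$ is stable if and only if $G/H$ is non-compact and has no $G$-invariant probability measure.
\end{cor}
\begin{proof}
Closed subgroups of connected locally compact groups are exact (\cite{kw}), so Theorem \ref{main} applies. The two conditions are clearly necessary. Conversely, write $G=C\Gamma$ with $C$ compact. If $Z\subset G/H$ is non-empty, compact and $\Gamma$-invariant, then $G/H=GZ=CZ$ is compact. If $\mu$ is a $\Gamma$-invariant probability measure, then the average of the measures $g_*\mu$ over $g\Gamma\in G/\Gamma$, with respect to the invariant probability measure on $G/\Gamma$, is $G$-invariant.
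\end{proof}

For a minimal action of an exact group on a non-compact, locally finite-dimensional space, Theorem \ref{main} says that the only obstruction to stability is an invariant probability measure. When there is no invariant Radon measure at all, Theorem \ref{comparison} gives more. Recall that an action is topologically free if the fixed point set of every $g\neq1$ has empty interior.

\begin{thm}
\label{dichotomy}
Let a countable exact group $\Gamma$ act minimally and topologically freely on a second countable, locally compact, locally finite-dimensional Hausdorff space $X$. Then $A=C_0(X)\rtimes_r\Gamma$ is stably finite if $X$ has a non-zero invariant Radon measure, and it is purely infinite otherwise.
\end{thm}
\begin{proof}
The algebra $A$ is simple (\cite{archbold}). A non-zero invariant Radon measure $\mu$ has full support, so $\mu\circ E$ is a faithful, densely finite, lower semicontinuous trace, and $A$ is stably finite.

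Suppose that there is no such measure. Then $X$ has no isolated point, since otherwise it would be a single discrete orbit and would carry the counting measure. In particular $A$ is infinite-dimensional. By \cite{kr} Definition 4.1, it remains to show that $a'\precsim a$ for all $a,a'\in A_+$ with $a\neq0$.

We first find a non-zero $b\in C_0(X)_+$ with $b\precsim a$, by a standard argument. Assume $\|E(a)\|=1$, and choose a finite sum $a_0=\sum_{g\in F}a_gu_g$ with $a_g\in C_0(X)$ and $\|a-a_0\|<1/8$. By topological freeness there is a non-empty open set $U$ on which $E(a)>3/4$, such that $gU\cap U=\emptyset$ for $g\in F\setminus\{1\}$. Take $f\in C_c(U)_+$ of norm $1$. Then $fa_0f=f^2E(a_0)$, so $\|faf-f^2E(a)\|<1/4$. Hence $b=(f^2E(a)-1/2)_+$ is non-zero, and $b\precsim faf\precsim a$ by \cite{rordam-uhf} Proposition 2.2.

Let $k\in C_c(X)_+$ be non-zero, and put $K=\supp k$ and $d=\dim K$. The set $\{b>0\}$ contains $d+1$ pairwise disjoint non-empty open sets $V_i$. By minimality and Proposition \ref{hb}, $K\fr V_i$ for each $i$. Theorem \ref{comparison} now gives $ka'k\precsim k\precsim b\precsim a$. Letting $k$ run through an approximate unit, we conclude that $a'\precsim a$.
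\end{proof}

For Cantor actions, this dichotomy was known when the type semigroup is almost unperforated (\cite{rs}). That hypothesis holds for amenable actions (\cite{et,lmw}) but not in general (\cite{bp}). For amenable actions on spaces of arbitrary dimension, pure infiniteness was proved in \cite{ggkn} for groups with paradoxical towers. In finite dimension no assumption on the group is needed.

\begin{cor}
\label{kirchberg}
Let a countable non-amenable group $\Gamma$ act amenably, minimally and topologically freely on a finite-dimensional compact metrizable space $X$. Then $C(X)\rtimes\Gamma$ is a Kirchberg algebra.
\end{cor}
\begin{proof}
Since the action is amenable and $X$ is compact, $\Gamma$ is exact, and the full and reduced crossed products agree and are nuclear (\cite{bo} Theorems 5.1.7 and 4.3.4). There is no invariant probability measure, since $\Gamma$ is not amenable (\cite{ggkn} Lemma 2.2). Theorem \ref{dichotomy} applies.
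\end{proof}

Kirchberg algebras are $\mathcal Z$-stable, so this answers Problem XXXII(2) of \cite{stw} for finite-dimensional spaces. The Cantor case is due to \cite{et}.

\section{Final remarks}

The relation $K\precsim X\setminus K$ passes from the crossed product by a subgroup to the crossed product by the whole group. So let $\Gamma$ be any countable group and let $X$ be locally finite-dimensional. If the action of some exact subgroup satisfies condition $(iii)$ of Theorem \ref{main}, then $C_0(X)\rtimes_r\Gamma$ is stable. If this subgroup is amenable, then $C_0(X)\rtimes\Gamma$ is stable too.

Exactness and the reduced norm are needed only for Proposition \ref{lower} and its application in Lemma \ref{step}. Finite dimension serves only to end the induction in Theorem \ref{comparison}. We do not know whether condition $(iii)$ implies stability for non-exact groups, for infinite-dimensional spaces, or for full crossed products of non-amenable actions. In those situations the sufficient condition of \cite{bassi} Theorem 3.7 is not covered by Theorem \ref{main}.

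\end{document}
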